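\documentclass[aps,eqsecnum,prd]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\tr{\mathrm{tr}}

\begin{document}

\title{Exact bounds on dwell time and Zeno time under weak measurement in an arbitrary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least possible survival probability of a particle monitored with finite strength is found exactly, for an arbitrary environment and a bounded tunneling coupling. It gives the inequality $\tau_Z\le\sqrt{\tau_D\tau_M}$ between the Zeno time, the dwell time and the effective measurement interval, with the best constant. We also obtain the exact worst-case error of the Zeno dynamics whenever this worst case is below $0.618$, and a bound on the weak value of the dwell time which is sharp for a single metastable level. The bounds do not involve the norm of the bath Hamiltonian. An atom in an asymmetric double well serves as an example.
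\end{abstract}

\maketitle

\section{Introduction}

Bhattacharya and Roy \cite{BR} proposed to obtain the Zeno time $\tau_Z$ of a dissipative system from its dwell time $\tau_D$ and the interval $\tau_M$ between measurements, through the estimate $\tau_Z\approx\sqrt{\tau_D\tau_M}$. Their argument uses a phenomenological model of dissipation, ideal projections and the limit $\tau_M\ll\tau_Z$. Here we ask what remains exactly true without these assumptions.

For ideal projections the Zeno effect \cite{MS,FP} can be controlled by applying the bound of Mandelstam, Tamm and Fleming \cite{MT} to each interval. A weak measurement does not reset the state, so that argument fails. Incomplete and continuous measurements have been solved in few-level models by Peres and Ron \cite{PR}, Schulman \cite{Sch} and others \cite{FP,SKR}. The closest general result is that of Paz-Silva, Rezakhani, Dominy and Lidar \cite{Paz}, who bounded the Zeno error for weak measurements and a non-Markovian bath. Their bound grows exponentially with the norm of the bath Hamiltonian. Later work has given explicit error bounds and the optimal rate of convergence in several settings \cite{Hahn,Mob,Damp}, some broader than ours in the initial states and generators they allow. Parfenyev and Belan \cite{PB} have recently bounded the lifetime under projective measurements in terms of the free decay law. To our knowledge, the exact worst case at finite measurement strength has not been determined.

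The dwell time is one of the standard tunneling times \cite{HS}. For a post-selected ensemble it becomes a weak value \cite{AAV,St}, and it need not lie between zero and the duration of the experiment. Weak values have been studied for decaying states by Davies \cite{Dav} and for open systems in Refs.~\cite{Wis,Fer}. Their rate of change has recently been bounded by Grabarits, Bhattacharjee and del Campo \cite{Gra}.

We show that these quantities are all controlled by one damped two-level system. That system is well known \cite{Sch,FP}. Our result is that it is extremal among all environments and all monitors of a given strength. In Section II we prove the basic comparison and bound the weak value of the dwell time, Eq.~(\ref{weakbound}). In Section III we derive the least survival probability (\ref{surv}), the inequality for the Zeno time (\ref{main}) and the worst-case error (\ref{dist}). Section IV treats the asymmetric double well, and Section V discusses the limits of the results. We put $\hbar=1$ except in numerical estimates.

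\section{Weak value of dwell time in an arbitrary environment}

Let the Hilbert space describe the particle together with its environment. Let $P$ project on the states with the particle in the region of interest, and put $Q=1-P$. The initial state $\rho_0$ is any state supported in the range of $P$, and may be correlated with the environment. We write
\beq\label{H}
H(t)=H_0(t)+V(t)+V^\dagger(t),\qquad V=QHP .
\eeq
Of $H_0$ we assume only that it generates a strongly continuous unitary propagator $U_0(t)$ commuting with $P$. It may be unbounded. The tunneling term is assumed bounded, and defines the Zeno time
\beq\label{tz}
\tau_Z=1/v,\qquad v=\sup_t\|V(t)\|>0 .
\eeq
For $P=|\psi\rangle\langle\psi|$ and constant $H$ we have $v^2=\|QH\psi\|^2=(\Delta H)^2$, so this is the usual definition. All bounded time-dependent operators below are taken to be piecewise strongly continuous together with their adjoints, and time derivatives are strong derivatives.

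The monitor may act in pulses, continuously, or both. A pulse at time $t_n$ is any quantum channel which has a Kraus operator of the form
\beq\label{pulse}
P+B_n,\qquad B_n=QB_nQ,\qquad \|B_n\|\le\zeta_n\le1 .
\eeq
We call this operator the null outcome and the others clicks. There are finitely many pulses in any finite time. Continuous monitoring is given by Lindblad operators $L_j$ with
\beq\label{cont}
L_jP=0,\qquad G\equiv\tfrac12\sum_jL_j^\dagger L_j\ge\kappa Q ,
\eeq
where $G$ is bounded and $\kappa\ge0$.

The usual non-selective weak measurement of $P$ multiplies $P\rho Q$ by a factor $\zeta$. It is included, since it has Kraus operators $P+\zeta Q$ and $\sqrt{1-\zeta^2}\,Q$. Its continuous version is $L=\sqrt{2\kappa}\,Q$. Detectors which trap the particle, or return it to the region, are included as well.

Let $\Phi_{t,s}$ be the resulting evolution of density operators and $p(t)=\tr P\rho(t)$ the survival probability. With post-selection on an effect $E$ at time $T$, the weak value of the dwell time is \cite{St,Wis}
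\beq\label{weak}
\tau_w=\frac{\int_0^T\tr\,[E\,\Phi_{T,t}(P\rho(t))]\,dt}{\tr\,[E\rho(T)]} .
\eeq
For $E=1$ and $T\to\infty$ this is the ordinary dwell time, which may be infinite:
\beq
\tau_D=\int_0^\infty p(t)\,dt .
\eeq

One step of Ref.~\cite{BR} needs correction. The weak dwell time is given there by an integral whose value is
\beq
\int_0^T e^{-\gamma t}\,\frac{1-e^{-2\gamma(T-t)}}{1-e^{-2\gamma T}}\,dt
=\frac{(1-e^{-\gamma T})^2}{\gamma(1-e^{-2\gamma T})}
=\frac1\gamma\tanh\frac{\gamma T}{2},
\eeq
with $\gamma$ a decay constant. Ref.~\cite{BR} has $\coth$ in place of $\tanh$, and obtains $\tau_Z=\sqrt2/\gamma$ from the pole at $T=\tau_M\to0$. The correct integral has no pole, so that expression for $\tau_Z$ does not follow. We shall not use it.

Let $W(t,s)$ be the propagator when all outcomes are null. It is the contraction generated by $-iH-G$, with $P+B_n$ inserted at each pulse. Histories containing clicks contribute positive operators, so
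\beq\label{branch}
\rho(t)\ge W(t,0)\rho_0W^\dagger(t,0).
\eeq
We pass to the interaction picture with respect to $U_0$ and keep the same symbols. This preserves (\ref{tz})--(\ref{cont}). Writing $W(t,0)P=A-iY$ with $A=PAP$ and $Y=QYP$, we get
\beq\label{AY}
\dot A=-V^\dagger Y,\qquad \dot Y=VA-GY,\qquad Y(t_n)=B_nY(t_n^-),
\eeq
with $A(0)=P$ and $Y(0)=0$. We compare this with the scalar problem
\beq\label{ab}
\dot a=-vb,\qquad \dot b=va-\kappa b,\qquad b(t_n)=\zeta_nb(t_n^-),
\eeq
with $a(0)=1$ and $b(0)=0$. Both $A$ and $a$ are continuous at the pulses. Let $t_*\le\infty$ be the first zero of $a$. For $t<t_*$ we have $b\ge0$, and $a$ decreases.

The scalar problem is itself a member of our class. Take three levels with
\beq\label{trap}
P=|0\rangle\langle0|,\qquad H=v\big(|0\rangle\langle1|+|1\rangle\langle0|\big),\qquad L_j=\sqrt{2\kappa}\,|2\rangle\langle j|\quad(j=1,2),
\eeq
and pulses with Kraus operators $P+\zeta_nQ$ and $\sqrt{1-\zeta_n^2}\,|2\rangle\langle j|$. Its state is
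\beq\label{trapstate}
\rho=|\chi_0\rangle\langle\chi_0|+w\,|2\rangle\langle2|,\qquad
|\chi_0\rangle=a|0\rangle-ib|1\rangle,\qquad w=1-a^2-b^2 .
\eeq
If $t_*$ is finite we switch $H$ off at $t_*$, so that $p=0$ afterwards. We call this the trap model.

Equations (\ref{AY}) cannot be compared with (\ref{ab}) term by term, because the perturbation series of $a$ alternates in sign. We therefore pass to an operator Riccati equation, a standard device in the perturbation theory of subspaces \cite{KMM}. The operator $A$ is norm continuous. Let $[0,t')$ be the largest interval inside $[0,t_*)$ on which it is invertible on the range of $P$, and put $C=A^{-1}$ and $K=YC$. Then
\beq\label{ric}
\dot K=V+KV^\dagger K-GK,\qquad K(t_n)=B_nK(t_n^-),\qquad \dot C=CV^\dagger K .
\eeq
The propagator generated by $-G$ on the range of $Q$, with the $B_n$ inserted, has norm at most
\beq
z(t,s)=e^{-\kappa(t-s)}\prod_{s<t_n\le t}\zeta_n .
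\eeq
Variation of constants, applied to $K$ and to $u=b/a$, gives
\beq
\|K(t)\|\le v\int_0^tz(t,s)\big(1+\|K(s)\|^2\big)ds,\qquad
u(t)=v\int_0^tz(t,s)\big(1+u(s)^2\big)ds .
\eeq
The function $f=\max(\|K\|-u,0)$ thus obeys $f(t)\le v\int_0^t(\|K\|+u)f\,ds$, and vanishes by Gronwall's lemma. Since $\exp(v\int_0^tu\,ds)=1/a$, the Dyson series for $C$ now gives
\beq\label{comp}
\|K\|\le\frac ba,\qquad \|C-P\|\le\frac1a-1,\qquad \|C\|\le\frac1a .
\eeq
If $t'<t_*$, then $C$ stays bounded as $t\to t'$. By the Neumann series $A$ is then invertible at and slightly beyond $t'$, a contradiction. Hence (\ref{comp}) holds for all $t<t_*$.

Now pre-select a unit vector $\psi=P\psi$ and post-select on survival: all outcomes are null, and the particle is found in the region at $T<t_*$. In (\ref{weak}) this means $E=P$, with every evolution replaced by $W\cdot W^\dagger$. Replace $G$ by $G+\lambda Q$ and let a prime on an operator denote $\partial_\lambda$ at $\lambda=0$. Duhamel's formula reads $W'(T,0)=-\int_0^TW(T,t)QW(t,0)\,dt$. With $\phi=A(T)\psi$ and $P=1-Q$ we find
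\beq\label{clock}
\tau_w-T=\frac{\langle\phi|A'\psi\rangle}{\|\phi\|^2}=-\frac{\langle\phi|AC'\phi\rangle}{\|\phi\|^2}.
\eeq
Put $m=-\partial u/\partial\kappa$. Differentiating (\ref{ric}) and using (\ref{comp}),
\beq
\|K'(t)\|\le\int_0^tz(t,s)\big(u+2vu\|K'\|\big)ds,\qquad
m(t)=\int_0^tz(t,s)\big(u+2vum\big)ds .
\eeq
So $\|K'\|\le m$, by the same Gronwall argument. Define
\beq
R(t)=v\int_0^tm\,ds=\frac{\partial\ln a(t)}{\partial\kappa}.
\eeq
We have $\dot C'=C'V^\dagger K+CV^\dagger K'$, while $\frac{d}{dt}(R/a)=vu(R/a)+vm/a$. Hence $\|C'\|\le R/a$, and we recall that $\|A\|\le1$. If $P$ has rank one, $A$ is a number and (\ref{ric}) gives directly $A'/A=-\int_0^TV^\dagger K'dt$. The complex weak value therefore lies in a disc around $T$:
\beq\label{weakbound}
|\tau_w-T|\le\frac{R(T)}{a(T)}\quad\text{for any }P,\qquad\quad
|\tau_w-T|\le R(T)\quad\text{for $P$ of rank one}.
\eeq
The trap model has $\tau_w=T+R(T)$. So for a single level coupled to any reservoir, $R(T)$ is exactly the largest possible anomaly of the weak dwell time.

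\section{Derivation of the bound on Zeno time}

By (\ref{comp}), $1=\|CA\psi\|\le\|A\psi\|/a$ for every unit vector $\psi=P\psi$. Together with (\ref{branch}) this gives, for every environment and every monitor satisfying (\ref{pulse}) and (\ref{cont}),
\beq\label{surv}
p(t)\ge a(t)^2\quad(t<t_*),\qquad\quad \tau_D\ge\int_0^{t_*}a^2dt .
\eeq
The trap model attains both bounds, and has $p=0$ for $t\ge t_*$. They are therefore the exact minima. Only the null branch was used, so the second bound also holds for the time spent in the region before the first click. Without monitoring $a=\cos vt$, and we recover the bound of Ref.~\cite{MT}.

Consider first continuous monitoring alone, with $\kappa>0$. Following Schulman \cite{Sch}, we assign to it the effective interval
\beq\label{tmc}
\tau_M=2/\kappa .
\eeq
With $\omega=\sqrt{v^2-\kappa^2/4}$, which may be imaginary or, as a limit, zero,
\beq
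a=e^{-\kappa t/2}\Big(\cos\omega t+\frac{\kappa}{2\omega}\sin\omega t\Big),\qquad
b=\frac v\omega e^{-\kappa t/2}\sin\omega t .
\eeq
For $\tau_M\le\tau_Z$ we have $t_*=\infty$. Otherwise $\omega t_*=\arccos(-\tau_Z/\tau_M)$. In both cases $b(t_*)^2=e^{-\kappa t_*}$. We integrate the identities
\beq
\frac{d}{dt}a^2=-2vab,\qquad \frac{d}{dt}(ab)=v(a^2-b^2)-\kappa ab,\qquad \frac{d}{dt}(a^2+b^2)=-2\kappa b^2
\eeq
from $0$ to $t_*$. They give in turn $\int ab=1/(2v)$, $\int(a^2-b^2)=\kappa/(2v^2)$ and $\int b^2=(1-e^{-\kappa t_*})/(2\kappa)$. The sharp bound on the dwell time is thus
\beq\label{dwellc}
\tau_D\ge\frac{\tau_Z^2}{\tau_M}+\frac{\tau_M}{4}\Big(1-e^{-2t_*/\tau_M}\Big).
\eeq

The condition $\tau_M\le\tau_Z$ now has an exact meaning. It holds if and only if no member of the class can empty the region in a finite time. This is the threshold known from the null-outcome dynamics of a qubit \cite{SKR}. When it holds, $u$ increases to the smaller root of $v+vu^2-\kappa u=0$. Since $a^2=\exp(-2v\int u)$,
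\beq\label{rate}
p(t)\ge e^{-\Gamma t},\qquad \Gamma=\frac{2}{\tau_M}\Big(1-\sqrt{1-\tau_M^2/\tau_Z^2}\Big),
\eeq
and no smaller rate is valid for the whole class.

Consider next pulses alone, with $\kappa=0$, $t_n=n\delta$ and $\zeta_n=\zeta<1$. The effective interval is
\beq\label{tmp}
\tau_M=\delta\,\frac{1+\zeta}{1-\zeta},
\eeq
which equals $\delta$ for projective measurements. Put $\theta=v\delta$, $c=ab$ and $\Sigma=\sum_{t_n<t_*}c(t_n^-)$. For a lower bound we may assume that $\int_0^{t_*}a^2dt$ is finite. Then $a$ and $c$ tend to zero as $t\to t_*$. Between pulses $\dot c=v(a^2-b^2)$, and each pulse multiplies $c$ by $\zeta$. Hence
\beq\label{sum}
v\int_0^{t_*}a^2dt=(1-\zeta)\Sigma+v\int_0^{t_*}b^2dt .
\eeq

Cut $[0,t_*)$ at the pulses. On one piece $I$ we have $(a,b)=r(\cos\alpha,\sin\alpha)$ with $r$ constant. The angle runs from $\alpha_0\ge0$ to $\alpha_0+\vartheta\le\pi/2$, where $\vartheta\le\theta$. With $y=2\alpha_0+\vartheta\in[\vartheta,\pi-\vartheta]$, the values at the two ends satisfy
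\beq\label{piece}
a_{\rm in}^2-a_{\rm out}^2=r^2\sin\vartheta\sin y,\quad
c_{\rm in}+c_{\rm out}=r^2\cos\vartheta\sin y,\quad
v\int_Ib^2dt=\frac{r^2}{2}(\vartheta-\sin\vartheta\cos y).
\eeq
We claim that
\beq\label{claim}
a_{\rm in}^2-a_{\rm out}^2\le\vartheta\Big(c_{\rm in}+c_{\rm out}+v\int_Ib^2dt\Big).
\eeq
By (\ref{piece}) this is equivalent to
\beq
h(y)\equiv(\sin\vartheta-\vartheta\cos\vartheta)\sin y+\tfrac12\vartheta\sin\vartheta\cos y\le\tfrac12\vartheta^2 .
\eeq
Now $0\le\sin\vartheta-\vartheta\cos\vartheta=\int_0^\vartheta s\sin s\,ds\le\frac12\vartheta^2\sin\vartheta$, and $\tan y\ge\vartheta$ on $[\vartheta,\pi/2)$. So $dh/dy\le0$ on $[\vartheta,\pi-\vartheta]$, and it suffices to take $y=\vartheta$. There the claim is the Wilker-type inequality \cite{WS}
\beq
F(\vartheta)\equiv\vartheta^2+\vartheta\sin\vartheta\cos\vartheta-2\sin^2\vartheta\ge0 .
\eeq
It holds because $F$ and its derivative vanish at zero, while $d^2F/d\vartheta^2=4\sin\vartheta(\sin\vartheta-\vartheta\cos\vartheta)\ge0$. Summing (\ref{claim}) over the pieces and using (\ref{sum}),
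\beq
1\le\theta\Big[(1+\zeta)\Sigma+v\int_0^{t_*}b^2dt\Big]\le v^2\tau_M\int_0^{t_*}a^2dt .
\eeq
Combining this with (\ref{surv}) and (\ref{dwellc}), we reach the relation
\beq\label{main}
\boxed{\ \tau_Z\le\sqrt{\tau_D\,\tau_M}\ }
\eeq
for continuous and for periodic monitoring, at every strength and interval, and in every environment.

The constant in (\ref{main}) cannot be improved. For continuous monitoring this follows from equality in (\ref{dwellc}) as $\tau_M\to0$. For pulses fix $\zeta$ and take $\theta<\pi/2-2\arctan\sqrt\zeta$. By induction $u\le\sqrt\zeta$ after every pulse, so $t_*=\infty$ and every piece has $\vartheta=\theta$. The first two identities in (\ref{piece}) then give $(1+\zeta)\Sigma\le\cot\theta$. Each pulse lowers $a^2+b^2$ by $(1-\zeta^2)b(t_n^-)^2$, and $b$ increases on each piece, so $\int b^2dt\le\delta/(1-\zeta^2)$. Thus $\int a^2dt$ is finite, and by (\ref{sum}) the trap model has
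\beq
\frac{\tau_D\tau_M}{\tau_Z^2}\le\theta\cot\theta+\frac{\theta^2}{(1-\zeta)^2}\longrightarrow1\qquad(\theta\to0).
\eeq

The Zeno effect should also preserve the motion inside the region. We return to an arbitrary schedule and consider the trace distance from the ideal Zeno dynamics, which in the Schr\"odinger picture is
\beq
D(t)=\tfrac12\big\|\rho(t)-U_0(t)\rho_0U_0^\dagger(t)\big\|_1 .
\eeq
Let $0<t<t_*$. For the trap model (\ref{trapstate}), $D$ is the positive eigenvalue of $|0\rangle\langle0|-|\chi_0\rangle\langle\chi_0|$, namely
\beq\label{Lam}
\Lambda=\frac w2+\sqrt{\frac{w^2}{4}+b^2}.
\eeq
Taking the expectation in $|0\rangle$ shows that $\Lambda\ge1-a^2\ge1-a>0$.

In the general case it suffices, by convexity, to take $\rho_0=|\psi\rangle\langle\psi|$. In the interaction picture put $\phi=A\psi$ and $\chi=\phi-iY\psi$. By (\ref{branch}), $D$ is at most the largest eigenvalue of $|\psi\rangle\langle\psi|-|\chi\rangle\langle\chi|$. This operator has rank at most two, and at most one positive eigenvalue. Evaluating its characteristic polynomial at $\Lambda$, we see that $D\le\Lambda$ provided
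\beq\label{test}
|\langle\psi|\chi\rangle|^2-(1-\Lambda)\big(\Lambda+\|\chi\|^2\big)\ge0 .
\eeq
Let $x=\|\phi\|^2$. Since $\psi=C\phi$ and $Y\psi=K\phi$, the three estimates (\ref{comp}) give
\beq
\|\chi\|^2\le(1+u^2)x,\qquad \|\psi-\phi\|^2\le(1/a-1)^2x,\qquad x\ge a^2 .
\eeq
The second says that $2\,\mathrm{Re}\langle\psi|\chi\rangle\ge1+\mu x$, with $\mu=(2a-1)/a^2$.

Suppose that $\Lambda\le a$. Then $a\ge1-a^2$, so $a>1/2$ and $\mu>0$. The left side of (\ref{test}) is therefore at least
\beq
q(x)=\tfrac14(1+\mu x)^2-(1-\Lambda)\big[\Lambda+(1+u^2)x\big].
\eeq
One root of this convex quadratic is $x=a^2$, because the trap model gives equality in (\ref{test}). The product of the roots is $(1-2\Lambda)^2/\mu^2$, so the other root is $a^2(1-2\Lambda)^2/(2a-1)^2$. It is at most $a^2$, since $1-a\le\Lambda\le a$. Hence $q(x)\ge0$ for all $x\ge a^2$, and we have proved
\beq\label{dist}
D(t)\le\Lambda(t)\qquad\text{whenever } t<t_* \text{ and } \Lambda(t)\le a(t),
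\eeq
with equality in the trap model. As $a^2\ge1-\Lambda$, the condition $\Lambda\le a$ holds whenever $\Lambda\le(\sqrt5-1)/2\approx0.618$. The environment may contain an idle reference system. So in this range $2\Lambda$ is the exact worst-case diamond distance from the Zeno dynamics, for inputs in the range of $P$.

A simpler estimate holds at all times. From (\ref{AY}) and $\|A\|\le1$,
\beq
\|Y\|\le\beta(t)\equiv v\int_0^tz(t,s)\,ds,\qquad \|A-P\|\le\eta(t)\equiv v\int_0^t\beta(s)\,ds .
\eeq
In $|\psi\rangle\langle\psi|-|\chi\rangle\langle\chi|$ the $PP$ block has norm at most $2\eta$, the off-diagonal part has norm at most $\beta$, and the $QQ$ block is nonpositive. Thus $D\le2\eta+\beta$, and in particular $\Lambda\le2\eta+\beta$. For periodic pulses $\beta\le v[s+\delta\zeta/(1-\zeta)]$ at a time $s$ after the latest pulse. Just after pulse number $M$, at $T=M\delta$, this gives
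\beq\label{linear}
D\le\frac{1}{2M}\Big[\frac{T^2J_1^2}{2}+\big(TJ_1+T^2J_1^2\big)\frac{\zeta}{1-\zeta}\Big]\qquad\text{for any }J_1\ge2v .
\eeq

We can now compare with Ref.~\cite{Paz}. There $P$ projects on a stabilizer code with $\nu$ nontrivial stabilizer elements. The uncoupled system and bath Hamiltonian commutes with $P$ and has norm $J_0/2$. The coupling has norm $J_1/2<J_0/2$ and obeys $PH_{SB}P=0$. One round of weak stabilizer measurements is a pulse of the form (\ref{pulse}), whose null outcome is the product of the individual null outcomes; our $\zeta$ is their $\zeta^q$. Their bound on the trace distance of the reduced states is
\beq
\frac{\nu\,e^{TJ_0}}{2M}\Big[\frac{T^2J_1^2}{2}+\big(TJ_0+T^2J_0^2\big)\frac{\zeta}{1-\zeta}\Big]+O(M^{-2}).
\eeq
Even the weaker of our two bounds, (\ref{linear}), removes the factor $e^{TJ_0}$, all other dependence on $J_0$, and the remainder. It also removes $\nu$, which is exponential in the number of stabilizer generators.

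The trap model removes the particle after a click, but little is gained by restricting to monitors which only dephase. For a resonant two-level system under such a monitor, $Z=2p-1$ satisfies
\beq
Z(t)=1-4v^2\int_0^tds\int_0^sds'\,z(s,s')Z(s').
\eeq
Inserting $Z\le1$ gives $Z\ge1-4\eta$, and inserting this gives $1-p\ge2\eta(1-4\eta)$. Since $1-a^2\le2\eta$, the leakage allowed by (\ref{surv}) is still reached up to a factor $1-4\eta$.

\section{The particular case of a dissipative asymmetric double well}

As in Ref.~\cite{BR}, consider an atom tunneling between a surface and a microscope tip \cite{LS}, and keep the lowest state of each well. With bias $\epsilon$, tunneling element $\Delta$ and phonon modes $d_j$, we have the spin-boson Hamiltonian \cite{Leg}
\beq
H=\frac{\epsilon(t)}{2}\sigma_z+\frac\Delta2\sigma_x+\frac{\sigma_z}{2}\sum_jg_j(d_j+d_j^\dagger)+\sum_j\omega_jd_j^\dagger d_j .
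\eeq
Let $P=(1+\sigma_z)/2$ select the metastable well. The bias, the bath and the whole atom-phonon coupling commute with $P$, and so belong to $H_0$. They are unbounded, so the bound of Ref.~\cite{Paz} gives no information here. We have $v=\Delta/2$, and restoring $\hbar$,
\beq
\tau_Z=2\hbar/\Delta .
\eeq
Since $V^\dagger V=v^2P$, the unmonitored survival probability is $1-t^2/\tau_Z^2+o(t^2)$ for every initial state in this well. The Zeno time is therefore set by the tunneling element. It does not depend on the bias, in contrast with the expression $\sqrt2\hbar/|\epsilon|$ of Ref.~\cite{BR}.

For the value $\Delta/k_B=0.5$~K used there, read in the convention above, $\tau_Z\approx30.6$~ps. Continuous monitoring with $\tau_M=1$~ps then guarantees $\tau_D\ge0.93$~ns by (\ref{dwellc}), and $p(t)\ge\exp(-t/0.93\,\mathrm{ns})$ by (\ref{rate}). Within the two-state model these figures hold for any coupling strength, any state of the phonons and any modulation of the bias.

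The bias enters through the excess of $\tau_D$ over its minimum. To see this, omit the phonons, keep $\epsilon$ constant and use the continuous trap of (\ref{trap}). Then
\beq
\dot\rho_{00}=2v\,\mathrm{Im}\rho_{10},\qquad
\dot\rho_{10}=(i\epsilon-\kappa)\rho_{10}-iv(\rho_{00}-\rho_{11}),\qquad
\dot\rho_{00}+\dot\rho_{11}=-2\kappa\rho_{11}.
\eeq
All three elements decay to zero. Integrating over time gives $\int\rho_{11}=1/(2\kappa)$ and $\int(\rho_{00}-\rho_{11})=(\kappa^2+\epsilon^2)/(2v^2\kappa)$, so that
\beq
\tau_D=\frac{\tau_Z^2}{\tau_M}\Big(1+\frac{\epsilon^2\tau_M^2}{4}\Big)+\frac{\tau_M}{4}.
\eeq
The symmetric well saturates (\ref{dwellc}) for $\tau_M\le\tau_Z$. At fixed $\tau_Z$ and $\tau_M$ the dwell time grows without limit with the bias, so (\ref{main}) has no general converse.

\section{Conclusion}

The estimate $\tau_Z\approx\sqrt{\tau_D\tau_M}$ is the limiting case of an inequality which holds in every environment, for measurements of any strength and spacing. A measured dwell time therefore gives a rigorous upper bound on the Zeno time, with no model of the bath. A single trap model minimizes the survival probability and the dwell time. The same model maximizes the error of the Zeno dynamics in the range (\ref{dist}), and the anomaly of the weak dwell time of a surviving level.

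The tunneling term $QHP$ must be bounded. This covers any state of finite energy variance and the two-state double well, but not a sharp spatial projector for a particle on the continuous line. The initial state must lie in the monitored subspace, and the monitor must leave that subspace undisturbed. We have not determined the exact worst-case distance when $\Lambda>a$, nor the sharp weak-value bound for projectors of higher rank. For monitors which only dephase, all our bounds hold, but we have shown only that the leakage bound is optimal to leading order.

\end{document}
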